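\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\In}{in}

\title{The kernel of Turaev's cobracket and simple closed curves
in genus zero and one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear combinations of closed curves on an oriented surface that are
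annihilated by Turaev's cobracket form a Lie algebra under Goldman's bracket.
It contains the powers of simple closed curves, and one may ask whether they
generate it. We prove that they do not, on every compact surface of genus
zero or one with negative Euler characteristic. On a pair of pants, where all
nontrivial simple curves are peripheral, the kernel contains a free Lie
algebra with one explicit generator for each odd integer $m\geq 3$. Whether
simple curves generate the kernel in genus at least two remains open.

We also show that on a template the cobracket is the transpose of the Goldman
bracket of a second surface. As an application, the Goldman Lie algebra of
positive words on a one-holed torus needs exponentially many generators.
\end{abstract}

\section{Introduction}

Let $\fg(\Sigma)$ be the rational vector space whose basis is the set of
nontrivial free homotopy classes of oriented closed curves on an oriented
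surface $\Sigma$. Goldman \cite{Go} gave it a Lie bracket, and Turaev \cite{Tu}
gave it a compatible cobracket $\delta$, which splits a curve at its double
points. Powers of simple closed curves lie in the kernel of $\delta$, and
Turaev asked whether any other curve does. In genus zero none does, by a
theorem of Le Donne \cite{LD}. In positive genus, Chas \cite{Ch} found the
examples $u^iv^j$, where $u$ and $v$ are simple and cross once.

These examples have an algebraic explanation. The kernel $\fk(\Sigma)$ of
$\delta$ is closed under the bracket, and $[u^i,v^j]=\pm ij\,u^iv^j$. So they
lie in the Lie subalgebra $\fs(\Sigma)$ generated by the powers of simple
closed curves. This leaves the following form of Turaev's question, which
concerns linear combinations and not only single curves:
\[
\text{is }\ \fk(\Sigma)=\fs(\Sigma)\,?
\]
On a pair of pants, equality would say that Le Donne's theorem extends to
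linear combinations. We know of no earlier treatment of the question in this
form. We settle it in genus zero and one.

\begin{main}
Let $\Sigma$ be a compact connected oriented surface.
\begin{enumerate}
\item[(1)] Every essential pair of pants in $\Sigma$ supports elements
$F_3,F_5,F_7,\dots$ of $\fk(\Sigma)$ that freely generate a free Lie algebra.
\item[(2)] If $\Sigma$ has genus at most one, then $\fk(\Sigma)=\fs(\Sigma)$ if
and only if $\chi(\Sigma)\geq0$. When $\chi(\Sigma)<0$, the pair of pants can
be chosen so that the Lie algebra generated by $F_5,F_7,\dots$ meets
$\fs(\Sigma)$ only in zero. In particular $\fk(\Sigma)/\fs(\Sigma)$ has
exponential growth with respect to word length.
\end{enumerate}
\end{main}

Here \emph{essential} means embedded and $\pi_1$-injective. If the boundary
curves of the pair of pants are $a$, $b$ and $ab^{-1}$, then $F_m$ is an
alternating sum of the curves $a^{k_1}b\cdots a^{k_m}b$, where the exponents
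run over the permutations of $0,1,\dots,m-1$. For instance, $F_3$ is the
difference of the curves $a^2bab^2$ and $a^2b^2ab$. In genus at least two we do
not know whether the $F_m$ lie in $\fs(\Sigma)$, and the question remains open.

The proof rests on a formula for the cobracket in terms of the exponents $k_r$.
The terms obtained by cutting inside two different powers of $a$ turn out to be
symmetric in the two exponents, so they disappear from an alternating sum.
Freeness is then detected by the longest power of $a$ in an iterated bracket.

We also prove a duality (Theorem~\ref{duality}): on the curves carried by a
template, the cobracket is the transpose of the bracket of a mirror template.
This identifies the kernel of the first operation with the dual of a space of
generators for the second, and gives an application to the Goldman Lie algebra
of the one-holed torus.

Earlier work on the kernel has gone in two directions. The first concerns
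single curves. Besides \cite{Ch,LD}, Chas and Kabiraj \cite{CKa} gave metric
conditions that are necessary for two terms of a cobracket to cancel, and
suggested that the examples of \cite{Ch} may be the only ones. The second
concerns the completion of $\fg(\Sigma)$. Kawazumi and Kuno \cite{KK} used the
completed kernel to constrain the image of the Johnson homomorphism. Alekseev,
Kawazumi, Kuno and Naef \cite{AKKN} related the completed cobracket of a pair of
pants to the Kashiwara--Vergne problem. By \cite{AT,Br}, the Kashiwara--Vergne
Lie algebra also contains a free Lie algebra with generators indexed by
$3,5,7,\dots$. Those elements belong to the completed theory, whereas ours are
finite sums of curves, and we know of no relation between the two families.
Our sums are values of the standard polynomial of Amitsur and Levitzki
\cite{AL}. Sums of curves indexed by permutations were used for a different
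purpose by Das and Kabiraj \cite{DK}, in their work on the kernel of the trace
map.

In Section~\ref{templates} we derive local formulas for the bracket and the
cobracket. We show in Section~\ref{zero} that the $F_m$ have zero cobracket,
and in Section~\ref{free} that they generate a free Lie algebra. The Main
Theorem is proved in Section~\ref{question}, and Section~\ref{mirror} contains
the duality and its application. Appendix~\ref{defs} recalls the geometric
definitions, and Appendix~\ref{examples} works out two examples.

\section{The Goldman--Turaev Lie bialgebra of a template}\label{templates}

\subsection{Definitions and notation}

\begin{defi}
A \emph{template} $T$ is a finite directed graph with two linear orders at each
vertex, one on the incoming edges and one on the outgoing edges. If the edges
$x$ and $y$ start at the same vertex, $\Out(x,y)$ is $1$, $0$ or $-1$ according
as $x$ precedes, equals or follows $y$ in the outgoing order. If they end at the
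same vertex, $\In(x,y)$ is defined in the same way by the incoming order.
\end{defi}

A template determines a surface $\Sigma(T)$. Replace each vertex by a
rectangle, to be crossed from bottom to top, and each edge by a band. Attach
the incoming bands along the bottom and the outgoing bands along the top, from
left to right in the given orders, so that left and right are preserved along
every band. We orient $\Sigma(T)$ so that a crossing of two upward strands is
positive when the first passes from the right of the second to its left.

Let $w=w_0w_1\cdots w_{n-1}$ be a closed directed path of length $n\geq1$, with
indices in $\Z/n$. We write $|w|$ for its class up to rotation, and call it a
\emph{cyclic word}. We write $w^{(i)}=w_iw_{i+1}\cdots w_{i-1}$ for the rotation
starting with $w_i$. If $i\neq j$ and the edges $w_i$, $w_j$ start at the same
vertex, then
\[
w_{i,j}=w_iw_{i+1}\cdots w_{j-1}
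\]
is again a closed directed path.

A directed path never backtracks. Hence distinct cyclic words are distinct
nontrivial free homotopy classes in $\Sigma(T)$. We denote their span in
$\fg(\Sigma(T))$ by $\fg(T)$. Finally, $x\wedge y$ stands for
$x\otimes y-y\otimes x$.

\subsection{Local formulas for the two operations}

The next formulas are a local version of the combinatorial description in
\cite{Ch}. Formulas of this type, with coefficients $\pm\frac12$, are familiar
from \cite{FR,MT}. We include a proof.

\begin{prop}\label{local}
For closed directed paths $u$, $v$ and $w$ in a template,
\begin{align}
\delta|w|&=\frac12\sum_{i\neq j}
 \bigl(\Out(w_i,w_j)-\In(w_{i-1},w_{j-1})\bigr)\,
 |w_{i,j}|\otimes|w_{j,i}|,\label{cob}\\
\bigl[|u|,|v|\bigr]&=\frac12\sum_{i,j}
 \bigl(\Out(u_i,v_j)-\In(u_{i-1},v_{j-1})\bigr)\,
 |u^{(i)}v^{(j)}|.\label{bra}
\end{align}
The sums run over the ordered pairs $(i,j)$ for which $w_i$ and $w_j$,
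respectively $u_i$ and $v_j$, start at the same vertex.
\end{prop}

\begin{proof}
Draw one strand for each letter $w_i$ in the corresponding band, with the
strands in a band disjoint and in any order. Join the end of strand $i-1$ to
the beginning of strand $i$ by a straight segment $\gamma_i$ in the rectangle
between them. In general position, the resulting curve has only transverse
double points, and they are the crossings of the segments.

Suppose $\gamma_i$ and $\gamma_j$ lie in the same rectangle. Let $t(i,j)$ be $1$
if the top of $\gamma_i$ is to the left of the top of $\gamma_j$, and $-1$
otherwise. Define $s(i,j)$ in the same way at the bottom. Then
$\frac12(t(i,j)-s(i,j))$ is zero if the segments are disjoint, and is the sign
of their crossing otherwise. Therefore
\[
\delta|w|=\frac12\sum_{i\neq j}\bigl(t(i,j)-s(i,j)\bigr)\,
|w_{i,j}|\otimes|w_{j,i}|.
\]
If $w_i\neq w_j$ then $t(i,j)=\Out(w_i,w_j)$, and if $w_{i-1}\neq w_{j-1}$ then
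$s(i,j)=\In(w_{i-1},w_{j-1})$. If $w_i=w_j$, the strands $i$ and $j$ run through
the same band, so $t(i,j)=s(i+1,j+1)$. In this case we also have
$|w_{i,j}|=|w_{i+1,j+1}|$ and $|w_{j,i}|=|w_{j+1,i+1}|$. Thus the terms
$t(i,j)$ with $w_i=w_j$ cancel the terms $s(i,j)$ with $w_{i-1}=w_{j-1}$, which
gives \eqref{cob}.

For \eqref{bra}, draw $u$ and $v$ together and argue in the same way. The
cancellation holds because $u^{(i)}=xP$ and $v^{(j)}=xQ$ imply
\[
|u^{(i+1)}v^{(j+1)}|=|PxQx|=|u^{(i)}v^{(j)}|.\qedhere
\]
\end{proof}

In particular $\fg(T)$ is closed under both operations, and both preserve the
total number of occurrences of each edge.

\subsection{The cobracket on a pair of pants}

Let $L$ be the template with one vertex and two loops $a$ and $b$, where $a$
precedes $b$ in both orders. It is the planar form of the Lorenz template of
\cite{BW}. The surface $\Sigma(L)$ is a pair of pants with boundary curves $a$,
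$b$ and $ab^{-1}$.

For $m\geq1$ and a sequence $\bk=(k_1,\dots,k_m)$ of nonnegative integers, put
\[
W(\bk)=|a^{k_1}b\,a^{k_2}b\cdots a^{k_m}b|.
\]
We call the factors $a^{k_r}$, which may be empty, the \emph{runs} of this word.
For $r\neq s$ let
\[
B_{r,s}=b\,a^{k_{r+1}}b\cdots a^{k_{s-1}}b
\]
be the part of the word between run $r$ and run $s$, with indices taken modulo
$m$. Thus $B_{r,r+1}=b$. Let $e_r$ be the $r$-th unit vector.

\begin{lem}\label{runs}
We have
\[
\delta W(\bk)=\sum_{r=1}^m\sum_{j=1}^{k_r}|a^j|\wedge W(\bk-je_r)
+\sum_{r\neq s}C_{r,s}(\bk),
\]
where, with the convention $\sgn(0)=0$,
\[
C_{r,s}(\bk)=\sum_{c=0}^{k_r+k_s}\frac{\sgn(c-k_r)+\sgn(c-k_s)}{2}\;
|a^cB_{r,s}|\otimes|a^{k_r+k_s-c}B_{s,r}|.
\]
In particular, $C_{r,s}(\bk)$ does not change when $k_r$ and $k_s$ are
exchanged.
\end{lem}

\begin{proof}
Label the places where the word can be cut by pairs $(r,p)$ with
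$0\leq p\leq k_r$, where $(r,p)$ comes after $p$ letters of run $r$. The letter
following this place is $b$ exactly when $p=k_r$, and the letter preceding it is
$b$ exactly when $p=0$. Write $\mathbf 1_E$ for $1$ or $0$ according as $E$ holds
or fails. By \eqref{cob}, the ordered pair of places $(r,p)$, $(s,q)$ has
coefficient
\begin{equation}\label{coef}
\tfrac12\bigl(\mathbf 1_{q=k_s}-\mathbf 1_{p=k_r}
-\mathbf 1_{q=0}+\mathbf 1_{p=0}\bigr).
\end{equation}

Suppose $r=s$ and $q-p=j>0$. The corresponding tensor is
$|a^j|\otimes W(\bk-je_r)$. The two middle terms of \eqref{coef} vanish, and the
sum of the other two over $0\leq p\leq k_r-j$ is $1$. Exchanging the two places
exchanges the tensor factors and changes the sign. This accounts for the first
sum.

Suppose $r\neq s$, and put $c=k_r-p+q$. The tensor is
$|a^cB_{r,s}|\otimes|a^{k_r+k_s-c}B_{s,r}|$. Fix $c$ between $0$ and $k_r+k_s$.
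Each of the four conditions in \eqref{coef} holds for at most one pair $(p,q)$
with this value of $c$. Such a pair exists exactly when, respectively,
$c\geq k_s$, $c\leq k_s$, $c\leq k_r$ and $c\geq k_r$. So the total coefficient
is $\frac12(\sgn(c-k_s)+\sgn(c-k_r))$.

The last assertion holds because $B_{r,s}$ and $B_{s,r}$ involve neither $k_r$
nor $k_s$.
\end{proof}

\section{Certain alternating sums have zero cobracket}\label{zero}

\begin{defi}
For $\bk=(k_1,\dots,k_m)$ put
\[
A(\bk)=\sum_{\pi\in S_m}\sgn(\pi)\,W(k_{\pi(1)},\dots,k_{\pi(m)}),
\]
and for odd $m\geq3$ put
\[
F_m=\frac1m\,A(m-1,m-2,\dots,1,0).
\]
\end{defi}

Since $m$ is odd, a rotation of the $m$ exponents is an even permutation.
Rotating each term so that $m-1$ comes first, we obtain
\begin{equation}\label{Fm}
F_m=\sum\pm\,W(m-1,k_2,\dots,k_m).
\end{equation}
Here $(k_2,\dots,k_m)$ runs over the permutations of $(m-2,\dots,1,0)$, and the
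sign is that of the permutation. The $(m-1)!$ cyclic words in \eqref{Fm} are
distinct, so $F_m\neq0$. Each has $m$ letters $b$ and $m(m-1)/2$ letters $a$.

\begin{prop}\label{kernel}
For every $\bk$,
\[
\delta A(\bk)=\sum_{r=1}^m\sum_{j=1}^{k_r}|a^j|\wedge A(\bk-je_r).
\]
Consequently $\delta F_m=0$ for all odd $m\geq3$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{runs} to each term of $A(\bk)$. For fixed $r\neq s$, the
permutations $\pi$ and $\pi\circ(r\,s)$ have opposite signs and give the same
value of $C_{r,s}$. So all the terms $C_{r,s}$ cancel. In the remaining terms,
lowering the entry in place $r$ after permuting is the same as lowering
$k_{\pi(r)}$ before permuting. This proves the formula.

If $\bk=(m-1,\dots,1,0)$ and $1\leq j\leq k_r$, then $\bk-je_r$ has two equal
entries. Hence $A(\bk-je_r)=0$.
\end{proof}

The next result shows that the $F_m$ are the extreme elements of the kernel in
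$\fg(L)$. It is not needed for the Main Theorem.

\begin{prop}\label{extreme}
For $m\geq1$, let $K_m$ be the space of elements of $\fg(L)$ with zero cobracket
whose terms have exactly $m$ letters $b$. Then $\dim K_m\leq(m-1)!$, and every
term of an element of $K_m$ has at most $m(m-1)/2$ letters $a$. If $m\geq3$ is
odd, an element of $K_m$ all of whose terms attain this bound is a multiple of
$F_m$.
\end{prop}

\begin{proof}
Let $R=\Q[t_1,\dots,t_m]$, with the inner product for which the monomials
$t^{\bk}$ are orthonormal. The linear map $\Phi(t^{\bk})=W(\bk)$ restricts to an
isomorphism from the cyclically invariant polynomials onto the span of the
cyclic words with $m$ letters $b$. Define
\[
D_j\,t^{\bk}=\sum_{r:\ k_r\geq j}t^{\bk-je_r}.
\]
This operator commutes with $S_m$, and it is adjoint to multiplication by
$t_1^j+\dots+t_m^j$.

Suppose $P$ is cyclically invariant and $\delta\Phi(P)=0$. By Lemma~\ref{runs},
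the terms with first factor $|a^j|$ add up to $|a^j|\otimes\Phi(D_jP)$. Hence
$D_jP=0$ for all $j\geq1$. So $P$ is orthogonal to the ideal $I$ generated by
the symmetric polynomials without constant term.

As a graded representation of $S_m$, the space $I^\perp$ is isomorphic to $R/I$.
By Chevalley's theorem \cite{Che}, $R/I$ is the regular representation and has
Hilbert series $\prod_{i=1}^m(1+q+\dots+q^{i-1})$. Its cyclic invariants
therefore have dimension $(m-1)!$. Its top degree is $m(m-1)/2$, and it has
dimension one in that degree.
\end{proof}

Thus $K_1$ and $K_2$ are spanned by $|b|$ and $|b^2|$, and $K_3$ is spanned by
$|b^3|$ and $F_3$.

\section{The alternating sums satisfy no Lie relation}\label{free}

For $k\geq1$, let $\fh_k\subset\fg(L)$ be the span of the cyclic words that
contain $b$ and have no run longer than $k$. Define a linear map from $\fh_k$ to
the free associative algebra $\Q\langle a,b\rangle$ by
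\[
\sigma_k|w|=\sum_{i:\ w^{(i)}=a^kU}U.
\]
Each word $U$ in this sum begins and ends with $b$. If $l<k$, then $\sigma_k$
vanishes on $\fh_l$.

\begin{lem}\label{symbol}
If $x\in\fh_k$ and $y\in\fh_l$, then $[x,y]\in\fh_{k+l}$ and
\[
\sigma_{k+l}[x,y]=\sigma_k(x)\,\sigma_l(y)-\sigma_l(y)\,\sigma_k(x).
\]
\end{lem}

\begin{proof}
We may take $x=|u|$ and $y=|v|$. Consider a term of \eqref{bra}, and write
\[
u^{(i)}=a^pUa^q,\qquad v^{(j)}=a^{p'}Va^{q'},
\]
where $U$ and $V$ begin and end with $b$. Then $p+q\leq k$ and $p'+q'\leq l$.
The word $|u^{(i)}v^{(j)}|$ has two runs of lengths $q'+p$ and $q+p'$. Its other
runs lie inside $U$ or $V$, and are shorter than $k+l$. So this word lies in
$\fh_{k+l}$, and it has a run of length $k+l$ in just two cases.
\begin{enumerate}
\item $u^{(i)}=a^kU$ and $v^{(j)}=Va^l$. The coefficient in \eqref{bra} is
$\frac12(\Out(a,b)-\In(b,a))=1$, and the word is $|a^{k+l}UV|$.
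\item $u^{(i)}=Ua^k$ and $v^{(j)}=a^lV$. The coefficient is
$\frac12(\Out(b,a)-\In(a,b))=-1$, and the word is $|a^{k+l}VU|$.
\end{enumerate}
In both cases the run of length $k+l$ is unique, so $\sigma_{k+l}$ takes the
values $UV$ and $VU$. Summing over $i$ and $j$ gives the formula.
\end{proof}

\begin{prop}\label{freeprop}
The elements $F_3,F_5,F_7,\dots$ freely generate a free Lie subalgebra of
$\fg(L)$.
\end{prop}

\begin{proof}
By \eqref{Fm}, $F_m$ lies in $\fh_{m-1}$, and
\[
G_m:=\sigma_{m-1}(F_m)=\sum\pm\,b\,a^{k_2}b\cdots a^{k_m}b.
\]
Order linear words by length, and then lexicographically with $a$ larger than
$b$. The largest word in a product of nonzero polynomials is the product of
their largest words. The largest word in $G_m$ is
\[
g_m=b\,a^{m-2}b\,a^{m-3}b\cdots a^1b\,a^0b.
\]
It begins with $ba^{m-2}b$, so no $g_m$ is a prefix of another. Distinct
sequences $(m_1,\dots,m_n)$ therefore give distinct words
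$g_{m_1}\cdots g_{m_n}$, and the products $G_{m_1}\cdots G_{m_n}$ are linearly
independent. Thus the $G_m$ freely generate a free associative algebra. Under
the commutator they freely generate a free Lie algebra \cite[Chapter~0]{Re}.

Let $P$ be a nonzero Lie polynomial in variables $X_3,X_5,\dots$, and give $X_m$
the weight $m-1$. Let $P_k$ be the nonzero homogeneous part of $P$ of largest
weight $k$. By Lemma~\ref{symbol}, $P(F_3,F_5,\dots)$ lies in $\fh_k$ and
\[
\sigma_k\bigl(P(F_3,F_5,\dots)\bigr)=P_k(G_3,G_5,\dots)\neq0.\qedhere
\]
\end{proof}

\section{Turaev's question for linear combinations}\label{question}

Let $\ff$ be the Lie algebra generated by $F_3,F_5,\dots$, and let $\ff'$ be the
subalgebra generated by $F_5,F_7,\dots$. Since the kernel of $\delta$ is a Lie
subalgebra, Proposition~\ref{kernel} shows that $\delta$ vanishes on $\ff$.
Every term of an element of $\ff$ contains both letters. Since $m(m-1)/2>m$ for
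$m\geq5$, every term of an element of $\ff'$ has more letters $a$ than letters
$b$.

An essential embedding of $\Sigma(L)$ in a compact surface $\Sigma$ induces a
map $\fg(\Sigma(L))\to\fg(\Sigma)$. This map is injective on the set of
non-peripheral classes. Indeed, give $\Sigma$ a hyperbolic metric with geodesic
boundary. After an isotopy, the interior of the pair of pants is a component of
the complement of a family of disjoint simple closed geodesics. Its distinct
non-peripheral classes are then represented by distinct closed geodesics of
$\Sigma$. A cyclic word of $L$ containing both letters is non-peripheral, so we
may regard $\ff$ as a subspace of $\fg(\Sigma)$. Reversing an orientation
multiplies both operations by $-1$, which changes neither kernels nor
subalgebras. We may therefore assume that the embedding preserves orientations.

\begin{lem}\label{small}
If $S$ is a pair of pants or a one-holed torus, there is an essential embedding
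of $\Sigma(L)$ in $S$ for which $\ff'\cap\fs(S)=0$.
\end{lem}

\begin{proof}
Let $Z$ be the span of the powers of the boundary curves of $S$. It is central
in $\fg(S)$. If $S=\Sigma(L)$, every nontrivial simple closed curve is
peripheral. Hence $\fs(S)=Z$, which meets $\ff$ only in zero.

Let $S$ be a one-holed torus, with standard generators $x$, $y$ and boundary
$xyx^{-1}y^{-1}$. The elliptic involution preserves the orientation of $S$ and
sends $x$, $y$ to $x^{-1}$, $y^{-1}$. Reversing the direction of all curves also
preserves the bracket. The composition of these two maps is an automorphism
$\theta$ of the Lie algebra $\fg(S)$. It acts on a cyclic word in $x^{\pm1}$,
$y^{\pm1}$ by reading it backwards.

A nontrivial simple closed curve in $S$ is peripheral or nonseparating. An
oriented nonseparating one is determined up to homotopy by its homology class
(see \cite{FM} for these classical facts). Since $\theta$ preserves simplicity
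and homology classes, it fixes all powers of nonseparating simple curves. As $Z$
is central, it follows that
\[
\fs(S)\subset\{f:\theta f=f\}+Z.
\]
In particular $f-\theta f\in Z$ for all $f\in\fs(S)$.

Cutting $S$ along $x$ gives an essential pair of pants with $a=x$ and
$b=yxy^{-1}$. The word $|a^{k_1}b^{l_1}\cdots a^{k_n}b^{l_n}|$, with all
exponents positive, becomes the cyclically reduced word
\begin{equation}\label{image}
|x^{k_1}\,y\,x^{l_1}\,y^{-1}\cdots x^{k_n}\,y\,x^{l_n}\,y^{-1}|.
\end{equation}
Call $\sum k_i-\sum l_i$ its \emph{excess}. This is determined by the cyclic
word \eqref{image}, because the $k_i$ are the exponents followed by $y$ and the
$l_i$ are those followed by $y^{-1}$. Read backwards, \eqref{image} becomes a
word of the same form with the opposite excess.

Now let $f\in\ff'\cap\fs(S)$. All terms of $f$ have positive excess, and all
terms of $\theta f$ have negative excess. So no term of $f$ cancels in
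$f-\theta f$. No word \eqref{image} is a power of the boundary, since its
homology class is nonzero. As $f-\theta f\in Z$, we conclude that $f=0$.
\end{proof}

\begin{main}
Let $\Sigma$ be a compact connected oriented surface.
\begin{enumerate}
\item[(1)] Every essential pair of pants in $\Sigma$ supports elements
$F_3,F_5,F_7,\dots$ of $\fk(\Sigma)$ that freely generate a free Lie algebra.
\item[(2)] If $\Sigma$ has genus at most one, then $\fk(\Sigma)=\fs(\Sigma)$ if
and only if $\chi(\Sigma)\geq0$. When $\chi(\Sigma)<0$, the pair of pants can
be chosen so that the Lie algebra generated by $F_5,F_7,\dots$ meets
$\fs(\Sigma)$ only in zero. In particular $\fk(\Sigma)/\fs(\Sigma)$ has
exponential growth with respect to word length.
\end{enumerate}
\end{main}

\begin{proof}
Part (1) follows from Propositions~\ref{kernel} and~\ref{freeprop} and the
discussion before Lemma~\ref{small}.

If $\chi(\Sigma)\geq0$, every nontrivial class is a power of a simple curve, so
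$\fs(\Sigma)=\fk(\Sigma)=\fg(\Sigma)$.

Suppose $\chi(\Sigma)<0$ and the genus is at most one. Then $\Sigma$ is obtained
from a pair of pants or a one-holed torus $S$ by removing finitely many discs,
possibly none, from a collar of $\partial S$. Let $S_0$ be the complement of
the collar. The inclusions $S_0\subset\Sigma\subset S$ induce maps
\[
\fg(S_0)\xrightarrow{\ \iota\ }\fg(\Sigma)\xrightarrow{\ \rho\ }\fg(S)
\]
that respect both operations. Their composition is the identity when $S_0$ is
identified with $S$. A simple curve in $\Sigma$ is still simple in $S$, so
$\rho(\fs(\Sigma))\subset\fs(S)$. Choose the pair of pants in $S_0$ as in
Lemma~\ref{small}. If $f\in\ff'$ and $\iota(f)\in\fs(\Sigma)$, then
$f=\rho\iota(f)\in\fs(S)$, and so $f=0$.

Finally, fix generators of $\pi_1(\Sigma)$. By Witt's formula \cite{Re}, the Lie
polynomials of degree $n$ in $F_5$ and $F_7$ span a space of dimension
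$(1+o(1))2^n/n$. Their terms have length at most $28n$ in $a$ and $b$, and hence
length $O(n)$ in the chosen generators. This space injects into
$\fk(\Sigma)/\fs(\Sigma)$.
\end{proof}

\section{The mirror template and generators of Goldman's Lie algebra}
\label{mirror}

The \emph{mirror} $T^\vee$ of a template $T$ is obtained by reversing the
incoming order at every vertex. This change of surface is of the same kind as
the passage to the conjugate surface of a bipartite graph in \cite{GK}. The
spaces $\fg(T)$ and $\fg(T^\vee)$ have the same basis, and we identify them.
Define
\[
\bigl(|u|,|v|\bigr)=\#\{i:\ u^{(i)}=v\}.
\]
This is a positive definite inner product for which distinct cyclic words are
orthogonal. We extend it to tensor products.

\begin{theo}\label{duality}
Let $\delta_T$ be the cobracket of $\Sigma(T)$, and let $[\ ,\ ]_{T^\vee}$ be
the bracket of $\Sigma(T^\vee)$. For all $x,y,z\in\fg(T)$,
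\[
\bigl(\delta_Tz,\ x\otimes y\bigr)=\bigl(z,\ [x,y]_{T^\vee}\bigr).
\]
Hence the kernel of $\delta_T$ in $\fg(T)$ is the orthogonal complement of
$[\fg(T^\vee),\fg(T^\vee)]$.
\end{theo}

\begin{proof}
Take $x=|u|$, $y=|v|$ and $z=|w|$. By Proposition~\ref{local}, each side is a
sum over the triples $(i,p,q)$ such that $w^{(i)}=u^{(p)}v^{(q)}$ as linear
words. Given such a triple, let $j$ be $i$ plus the length of $u$. Then
\[
w_i=u_p,\qquad w_j=v_q,\qquad w_{i-1}=v_{q-1},\qquad w_{j-1}=u_{p-1}.
\]
So the triple contributes
\[
\tfrac12\bigl(\Out(u_p,v_q)-\In(v_{q-1},u_{p-1})\bigr)
=\tfrac12\bigl(\Out(u_p,v_q)+\In(u_{p-1},v_{q-1})\bigr)
\]
to the left side, where $\In$ and $\Out$ refer to $T$. Passing to $T^\vee$
replaces $\In$ by $-\In$. By \eqref{bra}, the triple makes the same contribution
to the right side.
\end{proof}

The surface $\Sigma(L^\vee)$ is a one-holed torus in which $a$ and $b$ are
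simple curves crossing once. Thus $\fg(L^\vee)$ is the Goldman Lie algebra of
positive words in the standard generators.

\begin{cor}
The number of elements of length $n$ in a minimal homogeneous generating set of
the Lie algebra $\fg(L^\vee)$ equals the dimension of the kernel of $\delta$ on
the length $n$ part of $\fg(L)$. The number of generators of length at most $n$
grows exponentially with $n$.
\end{cor}

\begin{proof}
The Lie algebra $\fg(L^\vee)$ is positively graded by length, with finite
dimensional pieces. So a minimal homogeneous generating set projects to a basis
of $\fg(L^\vee)/[\fg(L^\vee),\fg(L^\vee)]$. The first assertion now follows from
Theorem~\ref{duality}, and the second from Propositions~\ref{kernel}
and~\ref{freeprop}.
\end{proof}

\appendix

\section{The Goldman--Turaev Lie bialgebra of a surface}\label{defs}

Write $|\gamma|$ for the free homotopy class of a closed curve $\gamma$, with
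$|\gamma|=0$ if $\gamma$ is contractible. For curves $\alpha$ and $\beta$ in
general position, Goldman's bracket is
\[
\bigl[|\alpha|,|\beta|\bigr]
=\sum_{p\in\alpha\cap\beta}\varepsilon_p\,|\alpha_p\beta_p|.
\]
Here $\varepsilon_p$ is the sign of the crossing, and $\alpha_p\beta_p$ is the
product of the two loops based at $p$. For a curve $\gamma:S^1\to\Sigma$ in
general position, Turaev's cobracket is
\[
\delta|\gamma|=\sum_{\substack{s\neq t\\ \gamma(s)=\gamma(t)}}
\varepsilon\bigl(\gamma'(s),\gamma'(t)\bigr)\,
|\gamma_{[s,t]}|\otimes|\gamma_{[t,s]}|,
\]
where the sum is over ordered pairs and $\varepsilon$ is the orientation sign.

Both operations depend only on free homotopy classes, and they make
$\fg(\Sigma)$ a Lie bialgebra \cite{Go,Tu}. In particular,
\[
\delta[x,y]=x\cdot\delta y-y\cdot\delta x,
\quad\text{where}\quad
x\cdot(p\otimes q)=[x,p]\otimes q+p\otimes[x,q].
\]
Hence the kernel of $\delta$ is a Lie subalgebra. It contains the powers of
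simple curves \cite{Tu}, so $\fs(\Sigma)\subset\fk(\Sigma)$. It is clear from
the definitions that both operations commute with the map induced by any
orientation preserving embedding of surfaces.

\section{Examples}\label{examples}

\begin{ex}
The curves $W(2,1,0)=|a^2bab^2|$ and $W(2,0,1)=|a^2b^2ab|$ on the pair of pants
are not homotopic. Lemma~\ref{runs} gives the same cobracket for both:
\begin{multline*}
|a|\wedge|abab^2|+|a|\wedge|a^2b^3|+|a^2|\wedge|ab^3|+|a^2b|\wedge|ab^2|\\
+|a^3b|\wedge|b^2|+|a^3b^2|\wedge|b|+|a^2bab|\wedge|b|.
\end{multline*}
Their difference is $F_3$.
\end{ex}

\begin{ex}
Theorem~\ref{duality} can also be read in the other direction. The coefficients
of a bracket of two cyclic words of $L$ add up to their algebraic intersection
number, which is zero because $\Sigma(L)$ is planar. Fix $p$ and $q$ with
$p+q\geq1$, and let $H$ be the sum of $|w|$ over all linear words $w$ with $p$
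letters $a$ and $q$ letters $b$. Then $(H,|v|)=p+q$ for every cyclic word $|v|$
with these numbers of letters, and $(H,|v|)=0$ for every other cyclic word. So
$H$ is orthogonal to $[\fg(L),\fg(L)]$, and it has zero cobracket on the
one-holed torus $\Sigma(L^\vee)$.
\end{ex}

\end{document}
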